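\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\RE}{\mathrm{Re}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\half}{\tfrac12}

\title{$L$-functions for $\mathrm{Sp}(2n)\times\mathrm{GL}(n)$ via spectral reciprocity}
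\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11F66, 11F67, 11F72}
\keywords{Spectral reciprocity, Rankin--Selberg integrals, Fourier--Jacobi coefficients, quadratic twists}

\begin{document}

\begin{abstract}
We prove an exact reciprocity law for the first moment of $L^S(s,\pi\times\tau)$, where $\tau$ is a fixed cuspidal representation of $\GL_n$ over a number field and $\pi$ varies over generic cuspidal representations of $\Sp_{2n}$. The moment is the sum of symmetric square terms, of quadratic twists of $L(s,\tau)$, and of the analogous moments over all smaller symplectic groups. For $\Sp_4\times\GL_2$, a moment of degree ten is thus expressed through $L$-functions of degree at most six. We deduce an asymptotic formula for the first moment in the level aspect, with an error smaller than every power of the level, and a non-vanishing theorem in the critical strip.
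\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tensor product $L$-functions of symplectic groups have several integral representations. For generic representations there are the integrals of Gelbart and Piatetski-Shapiro \cite{GPS} and of Ginzburg, Rallis and Soudry \cite{GRS98}. Arbitrary cusp forms are covered by the generalized doubling method of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK}. Following the New Way of Piatetski-Shapiro and Rallis \cite{PSR}, Yan \cite{Yan} studied an integral of Ginzburg and Soudry for $\Sp_4\times\GL_2$ which unfolds to a non-unique model, and Jin and Yan \cite{JY} treated higher ranks.

These constructions give the meromorphic continuation and locate the poles. Less is known about the values. One result of \cite{Yan} shows that the poles of $L^S(s,\pi\times\tau)$ are tied to the central value of a quadratic twist of $\tau$. The central value for $\Sp_4\times\GL_2$ is studied through Fourier--Jacobi periods in \cite{PPSS}. Here we study the values at an arbitrary point, on average over $\pi$. Quadratic twists of $\tau$ appear again, now as terms of an exact identity.

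An identity between moments of two different families is called a spectral reciprocity law. Zagier \cite{Zag} expressed the first moment of symmetric square $L$-functions of modular forms through the Dirichlet $L$-functions of the discriminants $t^2-4m$. This is the case $\Sp_2\times\GL_1$. Other examples are due to Motohashi \cite{Mot}, Blomer and Khan \cite{BK}, Blomer, Li and Miller \cite{BLM}, Kwan \cite{Kwa}, and Humphries and Yang \cite{HY}. Jana and Nunes \cite{JN} found one for general linear groups of every rank. In genus two, moments of the spinor $L$-function were evaluated in \cite{KST,Blo}. We know of no reciprocity law in the literature for $\Sp_{2n}\times\GL_n$ with $n\ge2$.

We now introduce some notation; details are in Section~\ref{sec-prelim}. Let $F$ be a number field with adele ring $\A$, let $n\ge2$, and put $G_r=\Sp_{2r}$. For $\beta\in F$ and an automorphic function $\varphi$ on $G_r(\A)$ or its double cover, write $W^\beta_\varphi$ for the Whittaker coefficient attached to the character
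\[
\psi_\beta(u)=\psi(u_{1,2}+\dots+u_{r-1,r}+\beta u_{r,r+1})
\]
of the upper unipotent subgroup $N_r$. Let $\tau$ be an irreducible unitary cuspidal representation of $\GL_n(\A)$, with central character $\omega_\tau$. Let $S$ be a finite set of places containing those above $2$ and $\infty$ and those where $\tau$ or $\psi$ ramifies. Write $\OO_S$ for the ring of $S$-integers. For $c\in F^\times$, let $S(c)$ be the union of $S$ and the places where $c$ is not a unit, and let $\chi_c$ be the quadratic character attached to $F(\sqrt c)$.

Let $I(s)$ be the representation of the metaplectic group induced from $\tau|\det|^s$, and let $E^*$ be the corresponding Eisenstein series, normalized outside $S$. A \emph{test vector} is a holomorphic family $\Xi_s\in\cS(\A^n)\mathbin{\widehat\otimes}I(s)$, unramified outside $S$. To $\Xi=\Phi\otimes f$ we attach the Rankin--Selberg kernel
\begin{equation}\label{eq-Kn}
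K_n(g)=\theta(g,\Phi)E^*(g,f),\qquad g\in G_n(\A).
\end{equation}
For $1\le r<n$ and $c\in F^\times$ we also attach to $\Xi$ a Fourier--Jacobi coefficient $K_{r,c}$ of $E^*$. It is a function on $G_r(\A)$, defined in \eqref{eq-Krc}. Our moments are
\[
\cM_n(s)=W^\beta_{K_n}(1),\qquad \cM_{r,c}(s)=W^\beta_{K_{r,c}}(1).
\]

\subsection{Statement of main result}

\begin{theorem}\label{thm-main}
Let $\beta\in\OO_S^\times$ and let $\Xi_s$ be a test vector. Then, as meromorphic functions of $s$,
\begin{equation}\label{eq-main}
\begin{split}
\cM_n(s)={}&\sum_{c^2=\beta}\Bigl(L^S(2s+1,\tau,\Sym^2)A_c(s)+L^S(2s,\tau,\Sym^2)B_c(s)\Bigr)\\
&+\sum_{c^2\ne\beta}L^{S(c^2-\beta)}(s+\half,\tau\otimes\chi_{c^2-\beta})\,C_c(s)
+\sum_{r=1}^{n-1}\sum_{c\ne0}\cM_{r,c}(s).
\end{split}
\end{equation}
Here $c$ runs over $\OO_S$, and the sums converge absolutely away from the poles of $E^*$. The factors $A_c,B_c,C_c$ involve finitely many places and are given by \eqref{eq-AB} and \eqref{eq-C}. The moments have the following spectral description.
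\begin{enumerate}
\item[(i)] Suppose that $\Xi_s$ is isotypic for a supercuspidal representation at some finite place of $S$. Then
\[
\cM_n(s)=\sum_\pi L^S(s+\half,\pi\times\tau)\sum_{\varphi}\cZ_S(\varphi,\Xi_s)W^\beta_\varphi(1).
\]
Here $\pi$ runs over the generic cuspidal spectrum of $G_n$, $\varphi$ runs over an orthonormal basis of the vectors of $\pi$ unramified outside $S$, and $\cZ_S$ is the zeta integral \eqref{eq-ZS}.
\item[(ii)] Each $K_{r,c}$ is rapidly decreasing on $G_r(F)\backslash G_r(\A)$. The cuspidal spectrum of $G_r$ contributes
\[
\sum_{\pi'}L^{S(c)}(s+\half,\pi'\times\tau)\sum_{\varphi'}\cZ_{r,c}(\varphi',\Xi_s)W^\beta_{\varphi'}(1)
\]
to $\cM_{r,c}(s)$, where $\cZ_{r,c}$ is the zeta integral over $S(c)$ of Proposition~\ref{prop-GRS}.
\item[(iii)] Let $n=2$. The integral of $K_{1,c}$ against an Eisenstein series of $\SL_2$ induced from $\chi|\cdot|^w$, with data unramified outside $S(c)$, is the product of a zeta integral over $S(c)$ and
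\[
\frac{L^{S(c)}(s+\half,\tau)\,L^{S(c)}(w+s+\half,\tau\otimes\chi)\,L^{S(c)}(w-s+\half,\tau^\vee\otimes\chi)}{L^{S(c)}(w+1,\chi)}.
\]
\end{enumerate}
\end{theorem}

No support condition is imposed, and every weight coming from a compactly supported test function in the Kuznetsov formula, supercuspidal at one place, occurs in (i); see Proposition~\ref{prop-test}. The quadratic twists play the role of the moment over $\Sp_0$. For $n=2$ the left-hand side of \eqref{eq-main} is a moment of the degree ten $L$-function of \cite{Yan}. The dual cuspidal moments are those of $L(s,\mathrm{Ad}(\sigma)\times\tau)$, with $\sigma$ on $\GL_2$.

\begin{remark}
This falls short of the two questions which motivated it. We do not construct the functorial lift of $\pi\times\tau$ to a general linear group. Nor do we prove that some quadratic twist of $\tau$ has a non-zero central value, because we cannot exclude that the other terms of \eqref{eq-main} account for the whole moment. For $n>2$ we also do not factor the non-cuspidal spectral coefficients of $K_{r,c}$ into Euler products.
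\end{remark}

\subsection{Method of proof}

We compute a single period in two ways, a principle emphasized by Reznikov \cite{Rez} and by Michel and Venkatesh \cite{MV}. As in \cite{Kwa}, the period is a Whittaker coefficient of a Rankin--Selberg kernel. The spectral expansion of $K_n$ gives the left-hand side of \eqref{eq-main}. For the right-hand side we leave the Eisenstein series intact and split the theta series according to the first non-zero coordinate of $x\in F^n$.

\begin{theorem}[Theorem~\ref{thm-unfold}]
For $\Xi=\Phi\otimes f$ and $e_n=(0,\dots,0,1)$,
\[
W^\beta_{K_n}(1)=\sum_{c\in F}\Phi(ce_n)\,W^{\beta-c^2}_{E^*(\cdot,f)}(1)+\sum_{r=1}^{n-1}\sum_{c\in F^\times}W^\beta_{K_{r,c}}(1).
\]
\end{theorem}

The pieces of the theta series do not give Fourier--Jacobi coefficients at once, since $\psi_\beta$ is non-trivial on the relevant Heisenberg group. The extra character can be absorbed into the Schwartz function, at the cost of ramification at the primes dividing $c$. Since the Eisenstein series is never unfolded, the identity holds directly in the critical strip.

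\subsection{Applications}

Take $\beta=1$ and $S=S_0\cup\{\nu_0\}$, where $S_0$ satisfies the conditions imposed on $S$ and $\nu_0\notin S_0$. Let $\pp=(\varpi)$ be the maximal ideal at $\nu_0$, of norm $q$. Put
\[
\Gamma_m=\left\{\begin{pmatrix}A&B\\ C&D\end{pmatrix}\in G_n(\OO_{\nu_0}):\ C\equiv0\bmod\pp^{2m},\ \ e_nA\equiv e_n\bmod\pp^m\right\}.
\]
Let $H_m$ be the function supported on $N_n(F_{\nu_0})\Gamma_m$ with $H_m(uk)=\psi_1(u)$. Fix
\[
H=\bigotimes_{\nu\in S_0}H_\nu,\qquad H_\nu\in C_c^\infty(N_n(F_\nu)\backslash G_n(F_\nu),\psi_1),
\]
and assume that at one finite place $\nu_1\in S_0$ the function $H_{\nu_1}$ lies in the Whittaker model of a supercuspidal representation $\rho$. The harmonic weight of $\pi$ is
\[
h_m(\pi)=\sum_\varphi W^1_\varphi(1)\int_{N_n(F_S)\backslash G_n(F_S)}(H\otimes H_m)(g)\,\overline{W^1_\varphi(g)}\,dg .
\]
It depends on neither $s$ nor $\tau$. It is non-negative if $H(g)=\int_{N_n(F_{S_0})}(\phi*\phi^*)(ug)\psi_1(u)^{-1}du$ with $\phi\in C_c^\infty(G_n(F_{S_0}))$.

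\begin{theorem}\label{thm-moment}
There are a meromorphic function $b(s)$ and a discrete set $\Sigma\subset\mathbb C$, both independent of $m$, such that for every $A>0$, as $m\to\infty$,
\[
\sum_\pi L^S(s+\half,\pi\times\tau)\,h_m(\pi)=H(1)\,L^S(2s+1,\tau,\Sym^2)+\bigl(\omega_\tau(\varpi)q^{-ns}\bigr)^{2m}b(s)+O(q^{-Am}).
\]
The estimate is uniform on compact subsets of $\mathbb C\setminus\Sigma$.
\end{theorem}

The second application concerns non-vanishing.

\begin{theorem}\label{thm-nonvanishing}
Let $z\in\mathbb C$. Assume either that $\RE(z)>\frac12$, or that $\RE(z)=\frac12$ and $\omega_\tau^2|\cdot|^{n(2z-1)}\ne1$. Let $\rho$ be an irreducible $\psi_1$-generic supercuspidal representation of $G_n(F_{\nu_1})$, with $\nu_1\in S_0$. Then, for a suitable $\nu_0$, there is a generic cuspidal representation $\pi$ of $G_n(\A)$, unramified outside $S$ and with $\pi_{\nu_1}\cong\rho$, such that $L^S(s,\pi\times\tau)$ does not vanish at $s=z$.
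\end{theorem}

\subsection{Structure of this paper}

Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-global} contains the global computations, and Section~\ref{sec-unram} the unramified ones. Test vectors at the remaining places are constructed in Section~\ref{sec-ram}. The main theorem and its applications are proved in Section~\ref{sec-proofs}.

\section{Preliminaries}\label{sec-prelim}

\subsection{General notations}

Fix a non-trivial character $\psi$ of $F\backslash\A$, and write $[X]=X(F)\backslash X(\A)$. Let $J_n$ be the antidiagonal permutation matrix. The group $G_n$ is the isometry group of $\left(\begin{smallmatrix}&J_n\\-J_n&\end{smallmatrix}\right)$, acting on row vectors from the right. Its Siegel parabolic subgroup $P=MU$ is generated by
\[
\hat a=\begin{pmatrix}a&\\&a^*\end{pmatrix},\quad a^*=J_n{}^ta^{-1}J_n,\qquad\text{and}\qquad u(z)=\begin{pmatrix}I_n&z\\&I_n\end{pmatrix},\quad zJ_n\text{ symmetric}.
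\]
Write $\overline U$ for the opposite radical and $\bar u(z)$ for its elements. Let $Z_n\subset\GL_n$ be the upper unipotent subgroup, and let $Q_n\subset\GL_n$ be the stabilizer of $e_n$.

For $n=j+r$, embed $G_r$ in the middle block of $G_n$. Let $V_j$ be the unipotent radical of the standard parabolic subgroup with Levi factor $\GL_1^j\times G_r$, so that $N_n=V_j\rtimes N_r$. The character $\psi_V(v)=\psi(v_{1,2}+\dots+v_{j-1,j})$ of $V_j(\A)$ is normalized by $G_r(\A)$.

Adelic quotients of unipotent groups have volume one. Outside $S$, the groups of integral points have volume one. Sums over $\pi$ refer to an orthogonal decomposition of the space of cusp forms.

\subsection{The Weil representation}

The Weil representation $\omega$ of the double cover $\widetilde G_n(\A)$ on $\cS(\A^n)$ satisfies
\begin{equation}\label{eq-weil}
\omega(\hat a,\epsilon)\Phi(x)=\epsilon\gamma_\psi(\det a)|\det a|^{1/2}\Phi(xa),\qquad
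\omega(u(z))\Phi(x)=\psi(xzJ_n{}^tx)\Phi(x),
\end{equation}
where $\gamma_\psi$ is the Weil factor. Unipotent subgroups and $G_n(F)$ are lifted canonically. Put $\theta(g,\Phi)=\sum_{x\in F^n}\omega(g)\Phi(x)$.

Let $n=j+r$ with $j,r\ge1$, and let $c\in F^\times$. The kernel of the restriction map
\[
\cS(\A^n)\to\cS(\A^r),\qquad\Phi\mapsto\Phi(0,\dots,0,c,\,\cdot\,),
\]
is stable under $V_j(\A)\rtimes\widetilde G_r(\A)$. We denote the quotient representation by $\omega_c$. It is the Weil representation of the Jacobi group. Indeed, by \eqref{eq-weil} the group $V_{j-1}$ acts trivially, and the Heisenberg group $V_j/V_{j-1}$ acts with central character $t\mapsto\psi(c^2t)$. We write $\theta_c(g,\Phi')=\sum_{y\in F^r}\omega_c(g)\Phi'(y)$.

\subsection{A Siegel Eisenstein series}

Let $I(s)=\Ind_{\widetilde P(\A)}^{\widetilde G_n(\A)}(\gamma_\psi^{-1}\tau|\det|^s)$, with smooth normalized induction. We view its elements as complex-valued functions when convenient. For $f\in I(s)$ put
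\[
f^W(g)=\int_{[Z_n]}f(\hat ag)\psi_0(\hat a)^{-1}da,\qquad
E^*(g,f)=L^S(2s+1,\tau,\Sym^2)\sum_{\gamma\in P(F)\backslash G_n(F)}f(\gamma g).
\]
The series continues meromorphically. For a fixed level at the finite places, and locally uniformly in $s$ away from the poles,
\begin{equation}\label{eq-growth}
|E^*(g,f)|\le\mu(f)\|g\|^{C}
\end{equation}
for a continuous seminorm $\mu$ and a constant $C$; see \cite{MW,Lap}. As $\tau$ is cuspidal, $P$ is the only proper standard parabolic subgroup along which $E^*$ has a non-zero constant term. That term is
\begin{equation}\label{eq-constant}
E_P^*=L^S(2s+1,\tau,\Sym^2)\bigl(f+M(s)f\bigr),
\end{equation}
where $M(s)$ is the intertwining operator into the representation induced from $\gamma_\psi^{-1}\tau^\vee|\det|^{-s}$.

For $d\in F^\times$ only the open Bruhat cell contributes to the Whittaker coefficient. With a suitable rational representative $w_0$ of that cell, and for $\RE(s)\gg0$,
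\begin{equation}\label{eq-jacquet}
W^d_{E^*}(g)=L^S(2s+1,\tau,\Sym^2)\prod_\nu\cW^d_\nu(g_\nu,f_\nu),\qquad
\cW^d_\nu(g,f_\nu)=\int_{U(F_\nu)}f^W_\nu(w_0ug)\psi_d(u)^{-1}du .
\end{equation}
The local integrals extend to entire functions of $s$; see \cite{Szp}.

Let $\cV(s)=\cS(\A^n)\mathbin{\widehat\otimes}I(s)$ be the space of Schwartz functions on $\A^n$ with values in $I(s)$. The diagonal action factors through $G_n(\A)$. A test vector $\Xi_s\in\cV(s)$ is entire in the compact picture and has a level independent of $s$. At $\nu\notin S$ it equals $\mathbf 1_{\OO_\nu^n}\otimes f^0_\nu$, where $f_\nu^0$ is spherical and $f_\nu^{0,W}(1)=1$. We write formulas for pure tensors; they extend to $\cV(s)$ by continuity. Set
\[
\kappa_{\Phi\otimes f}(g)=\omega(g)\Phi(e_n)\,f^W(g).
\]
The map $\Xi\mapsto\kappa_\Xi$ is equivariant, and $\kappa_\Xi(ug)=\psi_1(u)\kappa_\Xi(g)$ for $u\in N_n(\A)$. The same notation is used locally.

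\subsection{The $L$-functions}

If $\pi_\nu$ and $\tau_\nu$ are unramified, with Satake parameters $t_{\pi_\nu}\in\mathrm{SO}_{2r+1}(\mathbb C)$ and $t_{\tau_\nu}\in\GL_n(\mathbb C)$, then $L(s,\pi_\nu\times\tau_\nu)=\det(1-t_{\pi_\nu}\otimes t_{\tau_\nu}q_\nu^{-s})^{-1}$.

We shall use that $L^S(s,\tau,\Sym^2)$ is holomorphic and non-zero for $\RE(s)>1$, and also at $s=1+2it$ provided that $\tau|\det|^{it}$ is not self-dual. This follows from the factorization $L^S(s,\tau\times\tau)=L^S(s,\tau,\Sym^2)L^S(s,\tau,\wedge^2)$. One uses the corresponding properties of the left-hand side \cite{JS}, the holomorphy of both factors for $\RE(s)>1$ \cite{BG,Tak,Bel}, and their non-vanishing on $\RE(s)=1$ \cite{Sha}.

\section{The global integrals and the unfolding computation}\label{sec-global}

\subsection{Definition of the kernels}

Let $n=j+r$ with $j,r\ge1$, and let $c\in F^\times$. For $\Xi=\Phi\otimes f$ define
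\begin{equation}\label{eq-Krc}
\begin{split}
\Phi_{r,c}(y)&=\psi(-y_1/c)\,\Phi(0,\dots,0,c,y),\qquad y=(y_1,\dots,y_r)\in\A^r,\\
K_{r,c}(h)&=\int_{[V_j]}\theta_c(vh,\Phi_{r,c})E^*(vh,f)\psi_V(v)^{-1}dv .
\end{split}
\end{equation}
The function $K_{r,c}$ has uniform moderate growth on $[G_r]$ and is unramified outside $S(c)$. It vanishes unless $c\in\OO_S$.

We recall the integrals of the kernels against cusp forms. The first is due to Gelbart and Piatetski-Shapiro \cite{GPS}.

\begin{proposition}\label{prop-GPS}
For a cusp form $\varphi$ on $G_n(\A)$ and $\RE(s)\gg0$,
\[
\int_{[G_n]}K_n(g)\overline{\varphi(g)}\,dg=L^S(2s+1,\tau,\Sym^2)\int_{N_n(\A)\backslash G_n(\A)}\kappa_\Xi(g)\overline{W^1_\varphi(g)}\,dg .
\]
\end{proposition}

\begin{proof}
Unfold $E^*$ to obtain an integral over $P(F)\backslash G_n(\A)$. The term $x=0$ of $\theta$ is invariant under $U(\A)$, so it contributes zero because $\varphi$ is cuspidal. The other terms form one orbit of $\GL_n(F)$, with stabilizer $Q_n(F)$. Now insert the expansion $f(g)=\sum_{\gamma\in Z_n(F)\backslash Q_n(F)}f^W(\hat\gamma g)$ of a cusp form on $\GL_n$. This gives the integral of $\kappa_\Xi\overline\varphi$ over $N_n(F)\backslash G_n(\A)$.
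\end{proof}

We put
\begin{equation}\label{eq-ZS}
\cZ_S(\varphi,\Xi)=\int_{N_n(F_S)\backslash G_n(F_S)}\kappa_\Xi(g)\overline{W^1_\varphi(g)}\,dg .
\end{equation}

\begin{proposition}[Ginzburg--Rallis--Soudry \cite{GRS98}; see also \cite{GRS11}]\label{prop-GRS}
Let $1\le r<n$. Let $\varphi'$ be a vector, unramified outside $S(c)$, in an irreducible cuspidal representation $\pi'$ of $G_r(\A)$. The integral $\int_{[G_r]}K_{r,c}\overline{\varphi'}$ vanishes unless $\pi'$ is globally generic. In that case it equals
\[
L^{S(c)}(s+\half,\pi'\times\tau)\,\cZ_{r,c}(\varphi',\Xi_s),
\]
where $\cZ_{r,c}$ is the zeta integral of \cite{GRS98} over the places of $S(c)$, multiplied by $\prod_{\nu\in S(c)\setminus S}L(2s+1,\tau_\nu,\Sym^2)$.
\end{proposition}

Conjugation by a rational diagonal element reduces this statement to $c=1$. No quadratic twist of $\tau$ appears, because the Weil factor in $I(s)$ is the inverse of the one in \eqref{eq-weil}.

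\subsection{The unfolding computation}

\begin{theorem}\label{thm-unfold}
If $s$ is not a pole of $E^*$, then
\[
W^\beta_{K_n}(1)=\sum_{c\in F}\Phi(ce_n)\,W^{\beta-c^2}_{E^*(\cdot,f)}(1)+\sum_{r=1}^{n-1}\sum_{c\in F^\times}W^\beta_{K_{r,c}}(1).
\]
Both sums converge absolutely, locally uniformly in $s$.
\end{theorem}

\begin{proof}
By definition,
\begin{equation}\label{eq-start}
W^\beta_{K_n}(1)=\int_{[N_n]}\sum_{x\in F^n}\omega(u)\Phi(x)\,E^*(u,f)\psi_\beta(u)^{-1}du .
\end{equation}
The orbits of $Z_n(F)$ on $F^n$ are the points $ce_n$ with $c\in F$, and the sets
\[
X_{j,c}=\{(\underbrace{0,\dots,0}_{j-1},c,y):y\in F^{n-j}\},\qquad1\le j\le n-1,\quad c\in F^\times.
\]
By \eqref{eq-weil}, the part of the theta series over each orbit is left $N_n(F)$-invariant. The quotient $[N_n]$ is compact, and the theta series converges absolutely and uniformly on compact sets. We may therefore integrate orbit by orbit, and the resulting sum converges as stated.

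For $u\in N_n(\A)$ we have $\omega(u)\Phi(ce_n)=\psi(c^2u_{n,n+1})\Phi(ce_n)$. Hence the point $ce_n$ contributes $\Phi(ce_n)W_{E^*}^{\beta-c^2}(1)$.

Next consider $X_{j,c}$, and put $r=n-j$. Let $\Phi^\natural(x)=\psi(-x_{j+1}/c)\Phi(x)$, so that $\Phi^\natural(0,\dots,0,c,y)=\Phi_{r,c}(y)$. Write $u=u(z)\hat a$ with $a\in Z_n(\A)$. For $x=(0,\dots,0,c,y)$ we have $(xa)_{j+1}=y_1+cu_{j,j+1}$. Thus \eqref{eq-weil} gives
\[
\omega_c(u)\Phi_{r,c}(y)=\omega(u)\Phi^\natural(x)=\psi(-y_1/c)\,\psi(-u_{j,j+1})\,\omega(u)\Phi(x).
\]
The first factor on the right is $1$ when $y\in F^r$. Summing over $y$, we obtain
\[
\psi(-u_{j,j+1})\sum_{x\in X_{j,c}}\omega(u)\Phi(x)=\theta_c(u,\Phi_{r,c}).
\]
Write $u=vu'$ with $v\in V_j(\A)$ and $u'\in N_r(\A)$. Then $\psi_\beta(u)=\psi_V(v)\psi(u_{j,j+1})\psi_\beta(u')$. So $X_{j,c}$ contributes
\[
\int_{[N_r]}\int_{[V_j]}\theta_c(vu',\Phi_{r,c})E^*(vu',f)\psi_V(v)^{-1}\psi_\beta(u')^{-1}dv\,du'=W^\beta_{K_{r,c}}(1).\qedhere
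\]
\end{proof}

\subsection{Decay of the dual kernels}

Although $E^*$ does not decay, the dual moments need no regularization.

\begin{proposition}\label{prop-decay}
For $1\le r<n$, the function $K_{r,c}$ and its derivatives are rapidly decreasing on $[G_r]$.
\end{proposition}

\begin{proof}
The derivatives are sums of integrals of the same shape, so it suffices to treat $K_{r,c}$. Let $h$ lie in a Siegel set of $G_r(\A)$, and let $t$ be the absolute value of the first entry of its torus part. We must show that $K_{r,c}(h)\ll t^{-A}$ for every $A$. Put $g=vh$, with $v$ in a fixed compact subset of $V_j(\A)$. The norm $\|g\|$ and the theta series are bounded by powers of $t$.

We use adelic heights on row vectors. Let $X\subset F^{2n}$ be the span of the last $j$ standard basis vectors. Each of these vectors $e$ satisfies $\|eg\|\ll1$. The span of the last $j+1$ basis vectors has height $\asymp t^{-1}$ after translation by $g$. By Minkowski's theorem there is $\xi\in F^{2n}\setminus\{0\}$ with
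\begin{equation}\label{eq-short}
\|\xi g\|\ll t^{-1/(j+1)}.
\end{equation}

For $\gamma\in P(F)\backslash G_n(F)$, let $a_\gamma\in\GL_n(\A)$ be the Levi part of $\gamma g$ in an Iwasawa decomposition. Since only the constant term along $P$ is non-zero, Arthur's truncation at a large $T>1$ reads
\[
E^*(g)=\Lambda^TE^*(g)+\sum_{\gamma:\ |\det a_\gamma|>T}E_P^*(\gamma g).
\]
The function $\Lambda^TE^*$ is rapidly decreasing, and the number of terms in the sum is bounded by a power of $\|g\|$; see \cite[I.2.13]{MW}. By \eqref{eq-short}, $\Lambda^TE^*(g)\ll t^{-A}$.

Let $L_\gamma$ be the image under $\gamma$ of the span of the last $n$ basis vectors. The terms with $L_\gamma\supset X$ add up to a left $V_j(F)$-invariant function of $v$. Let $V'\subset V_j$ be the normal subgroup supported in the upper right $j\times j$ corner. It acts trivially on every Lagrangian containing $X$, so this function is also left invariant under $V'(\A)$. The function $\theta_c\psi_V^{-1}$ transforms under $V'(\A)$ by a non-trivial character. Hence these terms contribute zero to \eqref{eq-Krc}.

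For the remaining terms put
\[
\lambda(a)=\min_{0\ne\eta\in F^n}\min\bigl(\|\eta a\|\,|\det a|^{-1/n},\ \|\eta a^*\|\,|\det a|^{1/n}\bigr).
\]
Because $\tau$ is cuspidal, $E_P^*(\gamma g)\ll|\det a_\gamma|^{C}\lambda(a_\gamma)^{B}$ for a fixed $C$ and every $B$. The heights induced by $g$ on $L_\gamma$ and on $F^{2n}/L_\gamma$ are those given by $a_\gamma^*$ and $a_\gamma$ respectively. As $X\not\subset L_\gamma$, one of the vectors $e$ has non-zero image in the quotient. Therefore $\lambda(a_\gamma)\ll|\det a_\gamma|^{-1/n}$. Whether or not $\xi\in L_\gamma$, the bound \eqref{eq-short} gives $\lambda(a_\gamma)\ll t^{-1/(j+1)}|\det a_\gamma|^{1/n}$. Consequently
\[
\lambda(a_\gamma)^3\ll t^{-1/(j+1)}|\det a_\gamma|^{-1/n}.
\]
Taking $B$ large, we find $E_P^*(\gamma g)\ll t^{-A}$ uniformly in $\gamma$. This proves the proposition.
\end{proof}

\subsection{The continuous spectrum for $\Sp_4\times\GL_2$}

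Let $n=2$. Put $x(y)=\hat a$ with $a=\left(\begin{smallmatrix}1&y\\&1\end{smallmatrix}\right)$, and put $w_1=\hat J_2$. Let $\phi_w$ be a section of the representation of $\SL_2(\A)$ induced from $\chi|\cdot|^w$, and let $E(\cdot,\phi_w)$ be its Eisenstein series.

\begin{proposition}\label{prop-cont}
For $\RE(w)\gg0$,
\[
\int_{[G_1]}K_{1,c}(h)E(h,\phi_w)\,dh=\int_{N_1(\A)\backslash G_1(\A)}\int_\A W^{-c^2}_{E^*}(w_1x(y)h)\,\omega_c(h)\Phi_{1,c}(cy)\,\phi_w(h)\,dy\,dh .
\]
\end{proposition}

\begin{proof}
We have $\theta_c(g,\Phi')=\sum_{y\in F}\omega_c(x(y)g)\Phi'(0)$. Unfold this sum in \eqref{eq-Krc} and integrate over $[N_1]$. Since $U=(V_1\cap U)N_1$, the constant term of $K_{1,c}$ is
\[
\int_\A\int_{[U]}E^*(ux(y)h)\psi(c^2u_{1,4})\,du\ \omega_c(h)\Phi_{1,c}(cy)\,dy .
\]
Conjugate by $w_1$, which replaces $u_{1,4}$ by $u_{2,3}$, and expand along $[Z_2]$. The zeroth coefficient factors through the constant term of $E^*$ along $V_1$, so it vanishes. The inner integral is therefore
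\[
\sum_{\gamma\in F^\times}W^{-c^2}_{E^*}\bigl(\diag(\gamma,1,1,\gamma^{-1})w_1x(y)h\bigr).
\]
After the substitution $y\mapsto\gamma y$, the term indexed by $\gamma$ becomes the term indexed by $1$, evaluated at $\diag(\gamma,\gamma^{-1})h$. Unfolding $E(h,\phi_w)$, which is allowed by Proposition~\ref{prop-decay}, gives the formula. The right-hand side converges absolutely for $\RE(w)\gg0$ by the usual gauge estimates for Whittaker functions.
\end{proof}

\section{The unramified computation}\label{sec-unram}

Let $\nu\notin S$. The following formulas are known or follow quickly from known ones. We record them in our normalization.

\begin{lemma}\label{lem-unram}
For normalized unramified data the following hold.
\begin{enumerate}
\item[(a)] If $W$ is the spherical Whittaker function of a unitary generic representation $\pi_\nu$ of $G_n(F_\nu)$, then
\[
\int_{N_n(F_\nu)\backslash G_n(F_\nu)}\kappa_{\Xi_\nu}(g)\overline{W(g)}\,dg=\frac{L(s+\frac12,\pi_\nu\times\tau_\nu)}{L(2s+1,\tau_\nu,\Sym^2)}.
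\]
\item[(b)] The operator $M_\nu(s)$ acts on the spherical vector by $L(2s,\tau_\nu,\Sym^2)/L(2s+1,\tau_\nu,\Sym^2)$.
\item[(c)] If $d$ is a unit, then $\cW_\nu^d(1,f_\nu^0)=L(s+\frac12,\tau_\nu\otimes\chi_{-d})/L(2s+1,\tau_\nu,\Sym^2)$.
\item[(d)] If $n=2$ and $c$ is a unit, the local factor of the integral in Proposition~\ref{prop-cont} is
\[
\frac{L(s+\frac12,\tau_\nu)\,L(w+s+\frac12,\tau_\nu\otimes\chi_\nu)\,L(w-s+\frac12,\tau_\nu^\vee\otimes\chi_\nu)}{L(w+1,\chi_\nu)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Weil factors cancel in $\kappa$. By the Iwasawa decomposition and the Casselman--Shalika formula \cite{CS}, the integral is $\sum_\lambda o_\lambda(t_{\pi_\nu})s_\lambda(y)$ with $y=q_\nu^{-s-1/2}t_{\tau_\nu}$. Here $\lambda$ runs over partitions with at most $n$ parts, and $o_\lambda$ and $s_\lambda$ are the characters of $\mathrm{SO}_{2n+1}$ and $\GL_n$. By Littlewood's identity the sum is $\prod_{i\le j}(1-y_iy_j)\det(1-t_{\pi_\nu}\otimes y)^{-1}$.

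(b) This is the Gindikin--Karpelevich formula for the double cover \cite{Szp}.

(c) Let $x=\chi_{-d}(\varpi_\nu)q_\nu^{-s}t_{\tau_\nu}$. The formula of Bump, Friedberg and Hoffstein \cite{BFH} gives the value
\[
\prod_i(1+q_\nu^{-1/2}x_i)\prod_{i<j}(1-q_\nu^{-1}x_ix_j),
\]
which is the stated quotient.

(d) Take $h=\diag(t,t^{-1})$ with $t=\varpi_\nu^k$. The Schwartz function restricts $y$ to $t^{-1}\OO_\nu$, and for these $y$ the element $h^{-1}x(y)h$ is integral. The local factor is therefore
\[
L(2s+1,\tau_\nu,\Sym^2)\sum_{k\ge0}\gamma_\psi(t)\,\cW_\nu^{-c^2}\bigl(\diag(t,1,1,t^{-1}),f_\nu^0\bigr)\chi_\nu(t)|t|^{w-3/2}.
\]
Let $a_k$ be the trace of $q_\nu^{-s}t_{\tau_\nu}\oplus q_\nu^{s}t_{\tau_\nu}^{-1}$ on $\Sym^k\mathbb C^4$, and put $a_{-1}=0$. By \cite{BFH},
\[
\gamma_\psi(t)\,\cW_\nu^{-c^2}\bigl(\diag(t,1,1,t^{-1}),f_\nu^0\bigr)=\cW_\nu^{-c^2}(1,f_\nu^0)\,|t|^2\bigl(a_k-q_\nu^{-1/2}a_{k-1}\bigr).
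\]
Summing over $k$ and using (c) gives the result.
\end{proof}

\section{Finite ramified and archimedean test vectors}\label{sec-ram}

In this section all groups are taken over a completion $F_\nu$. We identify a vector $\eta\in\tau_\nu$ with its Whittaker function $W_\eta$.

\begin{proposition}\label{prop-test}
For every $H\in C_c^\infty(N_n\backslash G_n,\psi_1)$ there is an entire family $\Xi_s\in\cV_\nu(s)$ with $\kappa_{\Xi_s}=H$ for all $s$. If $\nu$ is finite and $H$ lies in the Whittaker model of a supercuspidal representation $\rho$, then $\Xi_s$ may be taken $\rho$-isotypic.
\end{proposition}

\begin{proof}
For $x\in F_\nu^n$ with $x_n\ne0$, let $a_x$ be the matrix obtained from $I_n$ by replacing its last row by $x$. The map $(p,x,\bar u)\mapsto\hat p\,\hat a_x\bar u$ identifies
\[
(Z_n\backslash Q_n)\times\{x:x_n\ne0\}\times\overline U
\]
with an open subset of $N_n\backslash G_n$. The right translates of this subset cover $N_n\backslash G_n$, and $\kappa$ is equivariant. By a partition of unity we may assume that $H$ is supported in it.

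Restriction to $Q_n$ is injective on the Whittaker model of $\tau_\nu$, and its image contains $C_c^\infty(Z_n\backslash Q_n,\psi_0)$; see \cite[\S3]{JS}. At an archimedean place the resulting inclusion into $\tau_\nu$ is continuous, by the closed graph theorem. So there is a unique $\eta_s(x,\bar u)\in\tau_\nu$ with
\[
W_{\eta_s(x,\bar u)}(pa_x)=|\det pa_x|^{-s-\frac{n+2}2}H(\hat p\,\hat a_x\bar u),\qquad p\in Q_n .
\]
Extended by zero to $x_n=0$, it is smooth and compactly supported in $(x,\bar u)$, and it is entire in $s$.

The map sending $\Xi$ to the function $g\mapsto(g\Xi)(\cdot)(1)$ identifies $\cV_\nu(s)$ with the smooth induction to $G_n$ of the $P$-module $\cS(F_\nu^n,\tau_\nu)$. Let $\Xi_s$ be the section supported on $P\overline U$ whose value at $\bar u$ is $\eta_s(\cdot,\bar u)$. By \eqref{eq-weil},
\[
\kappa_{\Xi_s}(\hat a\bar u)=|\det a|^{s+\frac{n+2}2}W_{\eta_s(e_na,\bar u)}(a)=H(\hat a\bar u).
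\]
Both functions vanish outside $P\overline U$, so $\kappa_{\Xi_s}=H$.

For the last statement, apply the projector onto the $\rho$-isotypic component. On vectors of a given level it is convolution with a compactly supported function. It therefore preserves entire families, commutes with $\kappa$, and fixes $H$.
\end{proof}

At the place $\nu_0$ we need an explicit choice. Let $\eta\in\tau_{\nu_0}$ be the vector such that $W_\eta|_{Q_n}$ is supported on $Z_nQ_n(\OO_{\nu_0})$ and equals $1$ on $Q_n(\OO_{\nu_0})$. Choose $m_0\ge1$ such that $\eta$ is fixed by the principal congruence subgroup of level $\pp^{m_0}$. For $m\ge m_0$, let $\Phi_m$ be the characteristic function of $e_n+\pp^m\OO_{\nu_0}^n$. Let $f_{m,s}$ be the section supported on $\widetilde P\,\overline U(\pp^{2m})$ which equals $\eta$ on $\overline U(\pp^{2m})$.

\begin{proposition}\label{prop-deep}
For $m\ge m_0$ the following hold.
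\begin{enumerate}
\item[(a)] We have $\kappa_{\Phi_m\otimes f_{m,s}}=H_m$.
\item[(b)] The section $f_{m,s}$ is a scalar multiple of a right translate of $f_{m_0,s}$. The scalar and the norm of the translating element are $q^{O(m)}$, locally uniformly in $s$.
\item[(c)] We have $(M(s)f_{m,s})(1)=\bigl(\omega_\tau(\varpi)q^{-ns}\bigr)^{2(m-m_0)}(M(s)f_{m_0,s})(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The Fourier transform of $\Phi_m$ is supported in $\pp^{-m}\OO_{\nu_0}^n$. Since $\nu_0\nmid2$, it follows that $\overline U(\pp^{2m})$ fixes $\Phi_m$. So $\kappa$ is supported on $P\overline U(\pp^{2m})$, and there
\[
\kappa(\hat a\bar u)=|\det a|^{s+\frac{n+2}2}\Phi_m(e_na)W_\eta(a).
\]
If $\Phi_m(e_na)\ne0$, then $a=pk$ with $p\in Q_n$ and $k\equiv1\bmod\pp^m$, and $W_\eta(a)=W_\eta(p)$. The claim now follows from the choice of $\eta$ and the Iwahori factorization of $\Gamma_m$.

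(b) Let $\zeta$ be a lift of $\diag(\varpi^{-1}I_n,\varpi I_n)$. Then $\zeta^{-1}\bar u(z)\zeta=\bar u(\varpi^{-2}z)$. Hence
\[
\zeta\cdot f_{m,s}=\epsilon\,\omega_\tau(\varpi)^{-1}q^{n(s+\frac{n+1}2)}f_{m+1,s},
\]
where $\epsilon$ is the value at $\zeta$ of the genuine character $\gamma_\psi^{-1}$.

(c) The section $M(s)f_{m,s}$ is induced from $\gamma_\psi^{-1}\tau^\vee|\det|^{-s}$, so
\[
\bigl(M(s)(\zeta\cdot f_{m,s})\bigr)(1)=\epsilon\,\omega_\tau(\varpi)\,q^{n(-s+\frac{n+1}2)}(M(s)f_{m,s})(1).
\]
Comparing this with the preceding display gives (c).
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-main}}

We evaluate the first sum in Theorem~\ref{thm-unfold}. Since $\Phi$ is unramified outside $S$, only $c\in\OO_S$ contribute.

If $c^2=\beta$, the character $\psi_{\beta-c^2}=\psi_0$ is trivial on $U(\A)$. By \eqref{eq-constant} and Lemma~\ref{lem-unram}(b), these terms give the first sum in \eqref{eq-main}, with
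\begin{equation}\label{eq-AB}
A_c(s)=\Phi_S(ce_n)f_S^W(1),\qquad B_c(s)=\Phi_S(ce_n)\bigl(M_S(s)f_S\bigr)^W(1).
\end{equation}
If $\Delta=c^2-\beta\ne0$, we apply \eqref{eq-jacquet} and Lemma~\ref{lem-unram}(c) with $d=-\Delta$. This gives the second sum, with
\begin{equation}\label{eq-C}
C_c(s)=\Phi_S(ce_n)\prod_{\nu\in S(\Delta)}\cW^{-\Delta}_\nu(1,f_\nu)\prod_{\nu\in S(\Delta)\setminus S}L(2s+1,\tau_\nu,\Sym^2).
\end{equation}
Each of these evaluations holds for $\RE(s)\gg0$, and then for all $s$ by continuation. This proves \eqref{eq-main}.

Under the hypothesis of (i), every constant term of $K_n$ factors through a Jacquet module of a supercuspidal representation, and so vanishes. A cuspidal function of uniform moderate growth is rapidly decreasing, together with its derivatives \cite[I.2]{MW}. Choose an orthonormal basis of cusp forms of the given level which are eigenfunctions of the Casimir operators of the archimedean group and of its maximal compact subgroup. By the Sobolev inequality and the polynomial bound for the counting function of the cuspidal spectrum, the expansion
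\[
K_n=\sum_\varphi\langle K_n,\varphi\rangle\varphi
\]
converges absolutely and uniformly on compact sets. The convergence is locally uniform in $s$ away from the poles of $E^*$. By Proposition~\ref{prop-GPS}, the uniqueness of Whittaker models and Lemma~\ref{lem-unram}(a),
\[
\langle K_n,\varphi\rangle=L^S(s+\half,\pi\times\tau)\,\cZ_S(\varphi,\Xi_s)
\]
for $\RE(s)\gg0$, and then by continuation. Taking the Whittaker coefficient of the expansion proves (i).

Part (ii) follows in the same way from Propositions~\ref{prop-decay} and~\ref{prop-GRS}, applied to the cuspidal projection of $K_{r,c}$. Part (iii) follows from Proposition~\ref{prop-cont} and Lemma~\ref{lem-unram}(d). \qed

\subsection{Proofs of Theorem~\ref{thm-moment} and Theorem~\ref{thm-nonvanishing}}

\begin{proof}[Proof of Theorem~\ref{thm-moment}]
Let $\Xi_{m,s}$ be the test vector whose components in $S_0$ are given by Proposition~\ref{prop-test}, and whose component at $\nu_0$ is $\Phi_m\otimes f_{m,s}$. Then $\kappa_{\Xi_{m,s}}$ restricts to $H\otimes H_m$ on $G_n(F_S)$. By Theorem~\ref{thm-main}(i), the sum to be evaluated is $\cM_n(s)$.

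Let $\Sigma$ be the set of poles of $E^*$ on sections of the level occurring in $\Xi_{m_0,s}$. By Proposition~\ref{prop-deep}(b), no other poles occur for larger $m$.

We compute $\cM_n(s)$ from \eqref{eq-start}. The point $x=e_n$ contributes
\[
L^S(2s+1,\tau,\Sym^2)A_1(s)+L^S(2s,\tau,\Sym^2)B_1(s).
\]
Here $A_1(s)=\kappa_{\Xi_{m,s}}(1)=H(1)$. By Proposition~\ref{prop-deep}(c), the second summand equals $(\omega_\tau(\varpi)q^{-ns})^{2m}b(s)$, with $b$ meromorphic and independent of $m$.

It remains to bound the contribution of all $x\ne e_n$. By strong approximation there is a compact set $\Omega\subset N_n(\A)$ with $N_n(F)\Omega=N_n(\A)$ whose component at $\nu_0$ is $N_n(\OO_{\nu_0})$. This group fixes $\Phi_m$. So for $u\in\Omega$, the term indexed by $x$ vanishes unless all coordinates of $x-e_n$ lie in $\pp^m\mathfrak a$, for a fractional ideal $\mathfrak a$ independent of $m$. If $x\ne e_n$, the product formula then gives
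\[
\|x-e_n\|_\infty\gg q^{m/[F:\mathbb Q]}.
\]
The archimedean component of $\Xi_{m,s}$ is a Schwartz function of $x$ which does not depend on $m$. By \eqref{eq-growth} and Proposition~\ref{prop-deep}(b), the term indexed by $x$ is therefore
\[
\ll_B q^{Cm}(1+\|x\|_\infty)^{-B}
\]
for every $B$, where $C$ is independent of $B$. This holds uniformly for $u\in\Omega$ and for $s$ in a compact subset of $\mathbb C\setminus\Sigma$. Summing over $x$ and taking $B$ large, we obtain $O(q^{-Am})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nonvanishing}]
Put $s_0=z-\frac12$. The Whittaker functions of $\rho$ have compact support modulo $N_n$ \cite[\S6]{CS}, so we can choose $H$ as in Theorem~\ref{thm-moment} with $H(1)\ne0$. Every $\pi$ with $h_m(\pi)\ne0$ is generic, is unramified outside $S$, and has $\pi_{\nu_1}\cong\rho$. Suppose that $L^S(s+\frac12,\pi\times\tau)$ vanishes at $s_0$ for all such $\pi$ and all $m$.

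First let $\RE(s_0)>0$, and take any $\nu_0\notin S_0$. Choose a small closed disc centred at $s_0$, contained in $\RE(s)>0$, which meets $\Sigma$ at most in $s_0$ and has no pole of $b$ on its boundary. Each term $L^S(s+\frac12,\pi\times\tau)h_m(\pi)$ is holomorphic on the disc and vanishes at its centre. The sum over $\pi$ converges uniformly on the boundary circle, so its mean value there is zero. On the other hand, Theorem~\ref{thm-moment} shows that this mean value tends to $H(1)L^S(2s_0+1,\tau,\Sym^2)\ne0$ as $m\to\infty$. This is a contradiction.

Now let $\RE(s_0)=0$. The Hecke character $\omega_\tau^2|\cdot|^{2ns_0}$ is non-trivial, so we may choose $\nu_0\notin S_0$ with
\[
Y=\bigl(\omega_\tau(\varpi)q^{-ns_0}\bigr)^2\ne1 .
\]
For the same reason $\tau|\det|^{s_0}$ is not self-dual. Thus $a=H(1)L^S(2s_0+1,\tau,\Sym^2)$ is finite and non-zero. Eisenstein series are holomorphic on the unitary axis, so $s_0\notin\Sigma$, and $b$ is holomorphic at $s_0$ by \eqref{eq-constant}. Theorem~\ref{thm-moment} gives $a+Y^mb(s_0)\to0$. Subtracting $Y$ times this relation from the one for $m+1$, we get $a(1-Y)=0$, again a contradiction.
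\end{proof}

\end{document}
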